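\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cM}{\mathcal{MM}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}

\title{Bent functions with prescribed linearity index and algebraic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linearity index of a bent function on $\F_2^n$ is the largest dimension of a subspace along which all its second-order derivatives vanish. It equals $n/2$ exactly on the completed Maiorana-McFarland class $\cM^\#$. Pasalic, Polujan, Kudin and Zhang showed that, for every even $n\ge8$, a concatenation of four functions from $\cM^\#$ can be bent with index less than $n/2$. We prove that such concatenations attain every index $1,\dots,n/2$. We also show that every index occurs in every degree $4\le d\le n/2$. Cubic functions behave differently: index $1$ never occurs, so bent functions of index $1$ and degree $d$ in $n\ge4$ variables exist if and only if $4\le d\le n/2$. On the other hand, cubic bent functions attain every index between $C\log_2 n$ and $n/2$, for an absolute constant $C$. This determines the possible pairs of degree and index, except for cubic functions of index between $2$ and $C\log_2 n$.\\[1mm]
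\textbf{Keywords.} Bent function, Maiorana-McFarland class, $\M$-subspace, Linearity index, Bent 4-concatenation, Cubic function.
\end{abstract}

\section{Introduction}
Bent functions, introduced by Rothaus~\cite{Rot}, are the Boolean functions in an even number $n$ of variables that lie farthest from the affine functions. The best understood of them form the Maiorana-McFarland class $\cM$~\cite{MM73}, and a basic test for a construction is whether it leaves the completed class $\cM^\#$. By a criterion of Dillon~\cite{Dillon}, this is decided by the \emph{$\M$-subspaces} of $f$, that is, the subspaces $V$ with $D_aD_bf=0$ for all $a,b\in V$. Their largest dimension is the \emph{linearity index} $\ind(f)$. A bent function has $1\le\ind(f)\le n/2$, and it lies in $\cM^\#$ exactly when $\ind(f)=n/2$. The index therefore measures how far $f$ is from $\cM^\#$. We refer to~\cite{Survey} for a recent survey.

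Pasalic, Polujan, Kudin and Zhang~\cite{PPKZ} proved that for every even $n\ge8$ there are four bent functions in $\cM^\#$ whose concatenation $f=f_1||f_2||f_3||f_4$ is bent with $\ind(f)<n/2$. Their generic method takes $f_1=f_2$ and $f_4=f_3+1$, and swaps the two groups of variables between $f_1$ and $f_3$. The $\M$-subspaces of arbitrary concatenations were then described in~\cite{Concat}, and functions of index $n/2-1$ were studied in~\cite{Almost}. Alkan et al.~\cite{Alkan} extended the swapping method; for 4-concatenations their proof gives $\ind(f)\le4$. Bent functions of index $1$ are called \emph{$\ell$-optimal}~\cite{Lopt}. They are known among monomial functions~\cite{Decom} and, with degree $n/2$, in Carlet's class $\mathcal D_0$~\cite{Lopt}. As noted in~\cite{Lopt}, little is known about bent functions with a prescribed index. In degree three, Polujan and Pott~\cite{PP} obtained bent functions outside $\cM^\#$ for all even $n\ge10$. Their infinite families are direct sums of small functions, so the index grows linearly with $n$. We know of no earlier family of cubic bent functions with index $o(n)$.

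The aim of this article is to replace the inequality $\ind(f)<n/2$ by an exact value. For every even $n\ge8$ we prove the following.
\begin{enumerate}[1)]
\item Every $k\in\{1,\dots,n/2\}$ is the index of a bent concatenation of four functions from $\cM^\#$ (Theorem~\ref{th:concat}). The value $k=1$ cannot be reached with $f_1=f_2$ and $f_4=f_3+1$.
\item For all $4\le d\le n/2$ and $1\le k\le n/2$ there is a bent function of degree $d$ and index $k$. For $k\ge3$ it can be chosen as such a concatenation (Theorem~\ref{th:degree}).
\item No cubic bent function has index $1$ (Theorem~\ref{th:nocubic}), while every $k$ with $C\log_2n\le k\le n/2$ is the index of a cubic bent function (Theorem~\ref{th:cubicall}).
\end{enumerate}
The constructions in 1) and 2) are explicit. The one in 3) is probabilistic, and the absolute constant $C$ is large. We do not decide which indices $2\le k<C\log_2n$ occur in degree three.

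Subsections~\ref{sub:pre} and~\ref{sub:cat} fix the notation and compute the index of some standard constructions. Section~\ref{sec:concat} treats concatenations, Section~\ref{sec:degree} the degrees $d\ge4$, and Section~\ref{sec:cubic} cubic functions. Open problems are listed in Section~\ref{sec:concl}.

\subsection{Preliminaries}\label{sub:pre}
Standard facts used without reference can be found in~\cite{Carlet}. Let $\B_n$ be the set of Boolean functions on $\F_2^n$. We identify $\F_{2^m}$ with $\F_2^m$ through a self-dual basis, so that $x\cdot y=\Tr(xy)$, and we put $0^{-1}=0$. The \emph{derivative} of a Boolean or vectorial function $F$ is $D_aF(x)=F(x+a)+F(x)$, and a nonzero $a$ with $D_aF=0$ is a \emph{period} of $F$. Each derivative lowers the algebraic degree. The function $D_aD_bF$ is zero if $a,b$ are linearly dependent, and otherwise depends only on $\langle a,b\rangle$. Let $\delta_0\in\B_m$ be the indicator of $\{0\}$. For linearly independent $a,b$, the functions $D_a\delta_0$ and $D_aD_b\delta_0$ are the indicators of $\langle a\rangle$ and $\langle a,b\rangle$, of degrees $m-1$ and $m-2$.

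A function $f\in\B_n$ is \emph{bent} if $\sum_x(-1)^{f(x)+u\cdot x}=2^{n/2}(-1)^{f^*(u)}$ for all $u$ and some $f^*\in\B_n$, called the \emph{dual} of $f$. For $n\ge4$ this forces $\deg(f)\le n/2$. The class $\cM$ consists of the bent functions $x\cdot\pi(y)+h(y)$, where $\pi$ permutes $\F_2^m$ and $h\in\B_m$. The dual of such a function is $\beta\cdot\pi^{-1}(\alpha)+h(\pi^{-1}(\alpha))$. The class $\cM^\#$ is the closure of $\cM$ under affine changes of variables and addition of affine functions.

A subspace is \emph{isotropic} for an alternating bilinear form if the form vanishes on it. For a form of rank $2\rho$ on a space of dimension $v$, the largest isotropic subspaces have dimension $v-\rho$. The following lemma sharpens the bound for direct sums in~\cite{PP}.

\begin{lemma}\label{lem:sum}
The direct sum $(f\oplus g)(x,x')=f(x)+g(x')$ satisfies $\ind(f\oplus g)=\ind(f)+\ind(g)$.
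\end{lemma}
\begin{proof}
The inequality $\ge$ is clear. Let $V$ be an $\M$-subspace of $f\oplus g$, with projections $V_1$ and $V_2$. For $(a,a'),(b,b')\in V$ we have $D_aD_bf(x)=D_{a'}D_{b'}g(x')$ for all $x,x'$, so both sides are constant. Since $D_{a+c}D_bf(x)=D_aD_bf(x)+D_cD_bf(x+a)$, these constants define alternating bilinear forms on $V_1$ and $V_2$, and $V$ is isotropic for their orthogonal sum. The number $v-\rho$ is additive under orthogonal sums. Isotropic subspaces of $V_1$ and $V_2$ are $\M$-subspaces of $f$ and $g$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:monomial}
Let $\deg(f)<d$, and let $\mu$ be a product of $d\ge3$ affine functions whose linear parts $\lambda=(\lambda_1,\dots,\lambda_d)$ are linearly independent. Then every $\M$-subspace of $f+\mu$ is an $\M$-subspace of $f$. Conversely, every $\M$-subspace of $f$ contained in $\ker\lambda$ is an $\M$-subspace of $f+\mu$.
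\end{lemma}
\begin{proof}
If $\lambda(a),\lambda(b)$ are linearly dependent, then $D_aD_b\mu=0$. Otherwise $D_aD_b\mu$ has degree $d-2>\deg(D_aD_bf)$, so $D_aD_b(f+\mu)\ne0$.
\end{proof}

\subsection{Bent 4-concatenation and its linearity index}\label{sub:cat}
For $f_1,\dots,f_4\in\B_{2m}$, the \emph{concatenation} $f=f_1||f_2||f_3||f_4$ is the function $f(z,s,t)$ in $2m+2$ variables that equals $f_1,f_2,f_3,f_4$ for $(s,t)=(0,0),(0,1),(1,0),(1,1)$, respectively. If all $f_i$ are bent, then $f$ is bent if and only if the \emph{dual bent condition} $f_1^*+f_2^*+f_3^*+f_4^*=1$ holds~\cite{HPW}.

The concatenation $F||F||G||(G+1)=F+s(F+G)+st$ is the case $K=1$ of the next lemma. The construction is well known, and the formula for its index refines results of~\cite{Concat,Alkan}.

\begin{lemma}\label{lem:family}
Let $f(x,y,z)=F_y(x)+y\cdot z$, where $y,z\in\F_2^K$. Let $c$ be the largest dimension of a common $\M$-subspace of the functions $F_y$. Then $\ind(f)=c+K$. If all $F_y$ are bent, then so is $f$.
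\end{lemma}
\begin{proof}
In the Walsh transform, summation over $z$ leaves a single value of $y$, which proves the last claim. If $U$ is a common $\M$-subspace of the $F_y$, then $U\times\{0\}\times\F_2^K$ is an $\M$-subspace of $f$. Conversely, let $V$ be an $\M$-subspace of $f$, let $Y$ be its projection to the $y$-coordinates, and let $V_0$ be the kernel of this projection. The projection of $V_0$ to the $x$-coordinates is a common $\M$-subspace of the $F_y$. If $(0,0,\zeta)\in V_0$, then $D_{(0,0,\zeta)}f=y\cdot\zeta$, so $\zeta\in Y^\perp$. Hence $\dim V_0\le c+K-\dim Y$.
\end{proof}

In particular, $F||F||G||(G+1)$ always has index at least $2$.

\section{Concatenations of Maiorana-McFarland functions with prescribed index}\label{sec:concat}
We first recall Maiorana-McFarland functions with as few $\M$-subspaces as possible. They give all indices $k\ge2$. We then solve the dual bent condition in a different way to reach index $1$.

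\subsection{Functions with only canonical $\M$-subspaces}
Statements of the following kind appear in~\cite{PPKZ}, and for the inverse function in~\cite{Alkan}. We include the short proof.

\begin{lemma}\label{lem:P3}
Let $m\ge3$, and let $\sigma(y)=y^{-1}$ on $\F_{2^m}$, or let $m$ be odd and $\sigma(y)=y^3$.
\begin{enumerate}[a)]
\item For all nonzero $a,b$, the function $\Tr(aD_b\sigma)$ is not identically zero.
\item For any $h\in\B_m$, every $\M$-subspace of $\Tr(x\sigma(y))+h(y)$ of dimension at least $2$ is contained in $\F_{2^m}\times\{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) As $\sigma$ is multiplicative, we may take $b=1$. If $\Tr(a(y^2+y+1))$ vanishes identically, then $a=a^2$ and $\Tr(a)=0$, so $a=0$ for odd $m$. For the inverse function, $D_1\sigma(y)=\sum y^j$, summed over the even $j<2^m-2$. Hence, if $e$ has at least two zeros among its $m$ binary digits, the coefficient of $y^e$ in $\Tr(aD_1\sigma)$ is $\sum a^{2^i}$, summed over the positions $i$ of these zeros. The coefficients $a+a^2$ and $a+a^2+a^4$ cannot both vanish.

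b) For $b\ne0$ the map $D_b\sigma$ takes some value exactly twice. Hence $D_bD_{b'}\sigma\ne0$ for linearly independent $b,b'$. Considering the coefficient of $x$, we see that an $\M$-subspace $V$ has a projection of dimension at most $1$ to the $y$-coordinates. If this projection is nonzero and $\dim V\ge2$, then $V$ contains $(a,0)$ and $(a',b)$ with $a,b\ne0$. The corresponding second-order derivative is $\Tr(aD_b\sigma)$, contrary to a).
\end{proof}

\subsection{Concatenations of index one}
Given permutations $\pi_1,\dots,\pi_4$ of $\F_2^m$, write $\pi_{ij}^v(y)=\pi_i(y)+\pi_j(y+v)$.

\begin{prop}\label{prop:criterion}
Let $m\ge3$, and let $\pi_1,\dots,\pi_4$ be permutations of $\F_2^m$ of degree at most $m-2$ that fix $0$. Assume the following.
\begin{enumerate}
\item[$(C_1)$] $\beta\cdot(\pi_1^{-1}+\pi_2^{-1})(\alpha)=\alpha\cdot(\pi_3^{-1}+\pi_4^{-1})(\beta)$ for all $\alpha,\beta$.
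\item[$(C_2)$] For all nonzero $a,b$, one of $a\cdot D_b\pi_1$, $a\cdot D_b\pi_2$, $b\cdot D_a\pi_3$, $b\cdot D_a\pi_4$ is not identically zero.
\item[$(C_3)$] None of the maps $\pi_{12}^v$ and $\pi_{34}^v$ has a period.
\item[$(C_4)$] None of the functions $x\cdot\pi_{12}^v(y)+y\cdot\pi_{34}^{v'}(x+u)$ is the sum of a function of $x$ and a function of $y$.
\end{enumerate}
Define
\begin{align*}
f_1&=x\cdot\pi_1(y)+\delta_0(y), & f_2&=x\cdot\pi_2(y)+\delta_0(y),\\
f_3&=y\cdot\pi_3(x)+\delta_0(x), & f_4&=y\cdot\pi_4(x)+\delta_0(x)+1.
\end{align*}
Then $f=f_1||f_2||f_3||f_4$ is bent and $\ind(f)=1$.
\end{prop}
\begin{proof}
The duals are $\beta\cdot\pi_i^{-1}(\alpha)+\delta_0(\alpha)$ for $i=1,2$, and $\alpha\cdot\pi_i^{-1}(\beta)+\delta_0(\beta)$ for $i=3,4$, with $1$ added for $i=4$. So $(C_1)$ is the dual bent condition. Suppose that $V$ is a 2-dimensional $\M$-subspace of $f$. Write $z=(x,y)$ and $v=(v_1,v_2)$. We distinguish three cases according to the projection of $V$ to $(s,t)$.

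\textbf{Case 1: the projection is zero.} Then $V$ is a common $\M$-subspace of the $f_i$. Since $x\cdot\pi_1(y)$ has degree less than $m$, its second-order derivatives cannot cancel a nonzero second-order derivative of $\delta_0(y)$. So the projection of $V$ to the $y$-coordinates has dimension at most $1$. By symmetry the same holds for the $x$-coordinates. Hence $V=\langle(a,0),(0,b)\rangle$, which contradicts $(C_2)$.

\textbf{Case 2: the projection is $\langle\varepsilon\rangle\ne0$.} Then $V$ is spanned by vectors $(c,0,0)$ and $(v,\varepsilon)$, where $c=(a,b)\ne0$. For each $w\in\F_2^2$, the vector $c$ is a period of $g_w(z)=f(z,w)+f(z+v,w+\varepsilon)$. If $\varepsilon$ has first coordinate $1$, then $g_{(0,0)}$ is $\delta_0(y)+\delta_0(x+v_1)$ plus terms of degree less than $m$. Thus $D_cg_{(0,0)}$ has degree $m-1$, a contradiction. If $\varepsilon=(0,1)$, then $g_{(0,0)}$ is $x\cdot\pi_{12}^{v_2}(y)$ plus a function of $y$, so $(C_3)$ gives $b=0$. In the same way $g_{(1,0)}$ gives $a=0$, a contradiction.

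\textbf{Case 3: the projection is $\F_2^2$.} Then $V=\langle(v,0,1),(u,1,0)\rangle$ with $u=(u_1,u_2)$, and
$$f_1(z)+f_2(z+v)+f_3(z+u)+f_4(z+u+v)=0.$$
Up to a function of $x$ and a function of $y$, the left-hand side is $x\cdot\pi_{12}^{v_2}(y)+y\cdot\pi_{34}^{v_1}(x+u_1)$. This contradicts $(C_4)$.
\end{proof}

\begin{prop}\label{prop:perms}
Permutations as in Proposition~\ref{prop:criterion} exist for every $m\ge3$.
\end{prop}
\begin{proof}
For $m\in\{3,4\}$, let $\gamma\in\F_{2^m}$ satisfy $\gamma^m=\gamma+1$, and put
$$\pi_i(y)=y/e_i,\qquad (e_1,e_2,e_3,e_4)=(1,\gamma,\gamma^2,1+\gamma+\gamma^2).$$
Condition $(C_1)$ holds because $\sum e_i=0$, and $(C_3)$ because the $e_i$ are distinct. The four functions in $(C_2)$ are the constants $\Tr(ab/e_i)$, so we need the $1/e_i$ to span $\F_{2^m}$. This holds because the elements $\gamma^2/e_i$ include $\gamma^2,\gamma,1$, and $\gamma^2/e_4=\gamma^3+\gamma+1$ for $m=4$. Finally, $(C_4)$ holds because $\sum1/e_i=(1+\gamma^4)/(\gamma^2e_4)\ne0$.

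For $m\ge5$, put $r=m-2$ and write $y=(y',y'')\in\F_{2^r}\times\F_4$. Let $N=1+\delta_0\in\B_r$, let $\theta\in\F_4\setminus\F_2$, and let $c_1=1$, $c_2=\theta$. For $j=1,2$ define
$$\pi_j(y',y'')=\pi_{j+2}(y',y'')=\bigl(1/y',\ c_j(y''+N(y'))\bigr).$$
These are permutations of degree $r$ that fix $0$. We have $\pi_j^{-1}(\alpha)=(1/\alpha',\ \alpha''/c_j+N(\alpha'))$, so both sides of $(C_1)$ equal $\Tr(\theta\alpha''\beta'')$. Next,
$$a\cdot D_b\pi_j=\Tr\bigl(a'D_{b'}(1/y')\bigr)+\Tr\bigl(c_ja''(b''+D_{b'}N(y'))\bigr).$$
Let $b'\ne0$. If $a''\ne0$, choose $j$ with $\Tr(c_ja'')=1$. Then the second term has degree $r-1$, while the first has degree at most $r-2$. If $a''=0$, the function is nonzero by Lemma~\ref{lem:P3}. The case $a'\ne0$ is symmetric. If $a'=b'=0$, then $\Tr(c_ja''b'')=1$ for some $j$. This proves $(C_2)$.

The second component of $\pi_{12}^v=\pi_{34}^v$ is $(1+\theta)y''+N(y')+\theta N(y'+v')+\theta v''$. In the basis $1,\theta$, its first coordinate is $N(y')$ plus an affine function of $y''$. Hence a period $b$ has $b'=0$, and then $(1+\theta)b''=0$. This proves $(C_3)$. Moreover, $x\cdot\pi_{12}^v(y)$ contains a monomial of degree $1$ in $x$ and degree $r\ge3$ in $y$, which gives $(C_4)$.
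\end{proof}

\begin{theo}\label{th:concat}
Let $n\ge8$ be even and $1\le k\le n/2$. Then there are bent functions $f_1,\dots,f_4\in\cM^\#$ in $n-2$ variables such that $f_1||f_2||f_3||f_4$ is bent and has linearity index exactly $k$.
\end{theo}
\begin{proof}
Write $n=2m+2$. For $k=1$ use Propositions~\ref{prop:criterion} and~\ref{prop:perms}. For $k\ge2$, let $F(x,y)=\Tr(xy^{-1})$ and $U=\F_{2^m}\times\{0\}$. Choose an invertible linear map $A$ with $\dim(U\cap A^{-1}U)=k-1$, and put $G=F\circ A$. By Lemma~\ref{lem:P3}, the largest common $\M$-subspace of $F$ and $G$ has dimension $k-1$. By Lemma~\ref{lem:family}, the function $F||F||G||(G+1)$ is bent of index $k$.
\end{proof}

\section{Bent functions with prescribed index and degree at least four}\label{sec:degree}
The key step is a quartic function of index $1$ in every even dimension $n\ge8$. We obtain it by applying the secondary construction of Rothaus~\cite{Rot} to quadratic functions. The degree is then raised by adding the indicator of a flat, in the spirit of~\cite{Carlet93}.

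\begin{prop}\label{prop:rothaus}
Let $m\ge3$ and let $\gamma$ be a primitive element of $\F_{2^m}$. Then
$$R_m(x,y,s,t)=\Tr(\gamma^2xy)+\bigl(\Tr(\gamma xy)+t\bigr)\bigl(\Tr(xy)+s\bigr)\in\B_{2m+2}$$
has degree $4$ and index $1$. Moreover, $R_m+h(y)+\varepsilon t\delta_0(y)$ is bent for all $h\in\B_m$ and $\varepsilon\in\F_2$.
\end{prop}
\begin{proof}
Put $z=(x,y)$, $Q(z)=\Tr(xy)$ and $Q'(z)=\Tr(\gamma xy)$. We have
$$\sum_{s,t}(-1)^{(Q'+t)(Q+s)+\sigma s+\tau t}=2(-1)^{\sigma\tau+\sigma Q+\tau Q'}.$$
Apply this with $\tau+\varepsilon\delta_0(y)$ in place of $\tau$, and note that $\delta_0(y)Q'=0$. Every Walsh coefficient of $R_m+h(y)+\varepsilon t\delta_0(y)$ is then twice a Walsh coefficient of a function $\Tr((\gamma^2+\tau\gamma+\sigma)xy)+h'(y)$. This function is bent, since $\gamma^2+\tau\gamma+\sigma\ne0$.

Let $B$ and $B'$ be the polar forms of $Q$ and $Q'$, so that $B'(a,b)=B(\gamma a,b)$. The forms $B$, $B'$ and $B+B'$ have rank $2m\ge6$. Suppose that $\hat a=(a,\sigma',\tau')$ and $\hat b=(b,\sigma,\tau)$ span a 2-dimensional $\M$-subspace. The function $R_m+QQ'$ has degree at most $3$, so $D_cD_eD_aD_b(QQ')=0$ for all $c,e$. Identify vectors with linear forms through $B$. As an alternating form in $(c,e)$, this fourth-order derivative is
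\begin{equation}\label{eq:fourth}
B(a,b)B'+B'(a,b)B+a\wedge\gamma b+b\wedge\gamma a,
\end{equation}
where $\wedge$ is taken over $\F_2$. The last two terms together have rank at most $4$. Hence $B(a,b)=B'(a,b)=0$ and $a\wedge\gamma b=b\wedge\gamma a$. If $a,b$ are linearly independent, this equality implies $\gamma a,\gamma b\in\langle a,b\rangle$, whether or not its two sides vanish. Then $\langle a,b\rangle$ is a vector space over $\F_{2^m}$, which is impossible for $m\ge3$. Thus \eqref{eq:fourth} is nonzero for independent $a,b$, and in particular $\deg(R_m)=4$.

We may therefore assume that $b=0$ and $(\sigma,\tau)\ne(0,0)$. Then $D_{\hat b}R_m=\tau(Q+s)+\sigma(Q'+t)+\sigma\tau$. Its derivative in direction $\hat a$ is nonconstant if $a\ne0$, and equals $\tau\sigma'+\sigma\tau'=1$ if $a=0$. This is a contradiction.
\end{proof}

\begin{theo}\label{th:degree}
Let $n\ge8$ be even, $4\le d\le n/2$ and $1\le k\le n/2$. Then there is a bent function on $\F_2^n$ of degree exactly $d$ and linearity index exactly $k$. For $k\ge3$ it can be chosen as a concatenation of four bent functions in $\cM^\#$.
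\end{theo}
\begin{proof}
Write $n=2m+2$ and $m=r+j$, where $r\ge3$ is odd and $j\in\{0,1\}$. We construct a quartic bent function $f_0$ of index $k$, and for $d\ge5$ we add a product $\mu$ as in Lemma~\ref{lem:monomial}. By $e_t$ and $e_u$ we denote the unit vectors of the variables $t$ and $u$.

\textbf{Case 1: $k\ge j+2$.} This includes all $k\ge3$. Let $F(x,y)=\Tr(xy^3)$ on $\F_{2^r}^2$ and $U=\F_{2^r}\times\{0\}$. Choose an invertible linear map $A$ such that $U'=A^{-1}U$ meets $U$ in dimension $k-1-j$. Put $G=(F+h(y))\circ A$, where $h\in\{0,y_1y_2y_3\}$ is chosen so that $F+G$ has degree $3$. If $j=1$, let $q=uv$ in two new variables. If $j=0$, let $q=0$ and omit $u,v,e_u$. Then
$$f_0=(F+q)||(F+q)||(G+q)||(G+q+1)$$
is bent of degree $4$. By Lemmas~\ref{lem:P3}, \ref{lem:family} and~\ref{lem:sum} its index is $k$, and $V=(U\cap U')+\langle e_t,e_u\rangle$ is an $\M$-subspace of this dimension.

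For $5\le d\le m+1$, let $\mu'$ be a product of $d-1$ independent linear forms in $(x,y,u,v)$ that vanish on $U'+\langle e_u\rangle$, and put $\mu=s\mu'$. Passing from $f_0$ to $f_0+\mu$ replaces $G+q$ by $G+q+\mu'$, which is again in $\cM^\#$. So $f_0+\mu$ is a bent concatenation of degree $d$. By Lemma~\ref{lem:monomial}, applied with $V$, its index is $k$.

\textbf{Case 2: $k=1$, or $k=2$ and $j=1$.} Put $f_0=R_m$ if $k=1$, and $f_0=R_{m-1}\oplus uv$ if $k=2$. Then $f_0$ is quartic and bent of index $k$. For $d\ge5$, let $\mu$ be the product of the first $d$ of the $m+1$ functions
$$v\ \ (\text{only if }k=2),\qquad y_1+1,\ \dots,\ y_{m-k+1}+1,\qquad t.$$
For fixed $v$, the function $\mu$ has the form $h(y)$ or $\varepsilon t\delta_0(y)$. Hence $f_0+\mu$ is bent, by Proposition~\ref{prop:rothaus} and Lemma~\ref{lem:family}. By Lemma~\ref{lem:monomial} its index is at most $k$. For $k=2$, the vector $e_u$ and any nonzero vector in the $x$-coordinates span an $\M$-subspace, so equality holds.
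\end{proof}

\section{The linearity index of cubic bent functions}\label{sec:cubic}
If $\deg(f)\le3$, then $T(a,b,c)=D_aD_bD_cf$ is an alternating trilinear form, and $D_aD_bf(x)=T(a,b,x)+D_aD_bf(0)$. We first show that Theorem~\ref{th:degree} fails for $d=3$. We then construct cubic bent functions of logarithmic index.

\subsection{Cubic functions never have index one}
The use of Pfaffians below follows the work of Draisma and Shaw~\cite{DS} on singular lines of trilinear forms.

\begin{theo}\label{th:nocubic}
Let $n\ge4$ be even. Every $f\in\B_n$ of degree at most $3$ satisfies $\ind(f)\ge2$.
\end{theo}
\begin{proof}
Let $M$ be an alternating $n\times n$ matrix over a field of characteristic $2$. Let $P(M)$ be the bivector whose $(i,j)$ coordinate is the Pfaffian of $M$ with rows and columns $i,j$ deleted. It is standard that $P(M)=0$ if $\dim\ker M\ge4$, and that $P(M)$ is a nonzero multiple of $u\wedge v$ if $u,v$ is a basis of $\ker M$.

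Let $X=(X_1,\dots,X_n)$ be indeterminates, and let $M(X)$ be the matrix of $T(X,\cdot,\cdot)$. Since $M(X)X=0$, we have $X\wedge P(M(X))=0$. The Koszul complex of $X_1,\dots,X_n$ is exact in degree $2$. Hence $P(M(X))=X\wedge p(X)$ for a vector $p$ of homogeneous polynomials of degree $n/2-2$.

Suppose that $\ind(f)=1$, and let $a\ne0$. The kernel of $M(a)$ has even dimension and consists of those $b$ for which $D_aD_bf$ is constant. This constant is linear in $b$, and by assumption it vanishes only on $\langle a\rangle$. So the kernel has dimension $2$, it is spanned by $a$ and $p(a)$, and $D_aD_{p(a)}f=1$. It follows that
$$\varphi(a)=f(0)+f(a)+f(p(a))+f(a+p(a))$$
equals $1+\delta_0(a)$, which has degree $n$. On the other hand, $f(0)+f(a)+f(b)+f(a+b)$ has degree at most $3$ and vanishes if $a=0$ or $b=0$. So each of its monomials involves both $a$ and $b$. Therefore $\deg(\varphi)\le\max\{n-3,n/2\}<n$, a contradiction.
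\end{proof}

Together with Theorem~\ref{th:degree}, this settles the existence of $\ell$-optimal functions.

\begin{cor}
Let $n\ge4$ be even. An $\ell$-optimal bent function of degree $d$ on $\F_2^n$ exists if and only if $4\le d\le n/2$.
\end{cor}

\begin{rem}
Small indices in degree three cannot come from concatenating Maiorana-McFarland functions. Let $f=f_1||f_2||f_3||f_4\in\B_{2m+2}$ be cubic, and let $U$ be an $m$-dimensional $\M$-subspace of $f_1$. For $a,b\in U$ we have $D_aD_bf=sT(a,b,e_s)+tT(a,b,e_t)$. A maximal subspace $V\subseteq U$ that is isotropic for both alternating forms satisfies $\dim V\ge m-2\dim V$. Hence $\ind(f)\ge m/3$.
\end{rem}

\subsection{A family of quadratic forms with large radicals}
Our building block is an affine family of quadratic forms whose radicals all have dimension $10$, but whose common isotropic subspaces have dimension at most $9$. The gap between these two numbers drives the construction.

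For $u,v\in\F_8$ put $u\times v=u^2v^4+u^4v^2$. Then $\Tr(w(u\times v))$ is the determinant of $w,u,v$ over $\F_2$, so $\times$ is the usual cross product on $\F_2^3$. Let $E_0$ be the 24-dimensional binary space of all $a=(a_c)_{c\in\F_8}$ with $a_c\in\F_8$. For $\omega=(p,q)\in\F_8^2$ define
$$\omega_c=q+p\times c+c^6,\qquad Q_\omega(a)=\sum_{c}\Tr(\omega_ca_c^6),\qquad \beta_\omega(a,b)=\sum_c(q+p\times c)\cdot(a_c\times b_c).$$
The function $(\omega,a)\mapsto Q_\omega(a)$ is cubic. The polar form of $Q_\omega$ is $\sum_c\omega_c\cdot(a_c\times b_c)$, which is the polar form of $Q_0$ plus $\beta_\omega$. The eight flats $\{\omega:\omega_c=0\}$ partition $\F_2^6$; partitions of this kind are studied in~\cite{BFIK}.

\begin{prop}\label{prop:radical}
There is a 14-dimensional subspace $W_0\subset E_0$ that is complementary to the radical of the polar form of $Q_\omega$, for every $\omega$.
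\end{prop}
\begin{proof}
Since $\omega_c=(c+p)^6+p^6+q$, there is exactly one $c_0$ with $\omega_{c_0}=0$. Put $\rho=p+c_0$. Then $\omega_{c_0+d}=(d+\rho)^6+\rho^6=d^6+d\times\rho$. The radical consists of the vectors with $a_{c_0}$ arbitrary and
$$a_{c_0+d}=t_d(d^6+d^2\rho^4+d^4\rho^2),\qquad t_d\in\F_2,\quad d\ne0.$$
It has dimension $10$. Define $W_0$ by the ten binary equations
$$\sum_ca_c=\sum_cc^2a_c=\sum_cc^4a_c=0,\qquad \Tr\Bigl(\sum_cca_c\Bigr)=0.$$
It suffices to show that $W_0$ meets the radical trivially, so let $a$ lie in both. By the first equation, we may replace the factor $c$ by $d=c+c_0$ in the other three. In terms of $m_j=\sum_{d\ne0}t_dd^j$, which satisfy $m_{2j}=m_j^2$ and $m_{j+7}=m_j$, these three equations become
$$m_1+\rho^4m_1^4+\rho^2m_3^2=0,\qquad m_3+\rho^4m_3^2+\rho^2m_1=0,\qquad m_0=0.$$
If $\rho=0$, then $m_1=m_3=0$. Otherwise write $m_1=\rho\mu$ and $m_3=\rho^3\nu$. We get $\mu+\mu^4+\nu^2=0$ and $\mu=\nu+\nu^2$. Substitution gives $\nu^4=0$, so again $m_1=m_3=0$. Hence $m_0=\dots=m_6=0$, and all $t_d$ vanish. The first equation now gives $a_{c_0}=0$.
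\end{proof}

\begin{prop}\label{prop:iso}
A subspace of $E_0$ that is isotropic for all $\beta_\omega$ has dimension at most $9$.
\end{prop}
\begin{proof}
View $c$ and $a_c$ as vectors in $\F_2^3$. Extend scalars to an algebraically closed field $\mathbb K$ of characteristic $2$, and let $V$ be the resulting isotropic subspace. We equip $\mathbb K^8$ with the standard bilinear form $\langle\cdot,\cdot\rangle$ and the coordinatewise product $*$. For subspaces $P,L$, we write $P*L$ for the span of all products.

For $\lambda,\mu\in\mathbb K^3$, define linear maps $V\to\mathbb K^8$ by $M_\lambda a=((\lambda+c)\cdot a_c)_c$ and $N_\mu a=(\mu\cdot a_c)_c$. For $a,b\in V$ we have
\begin{equation}\label{eq:sym}
\langle M_\lambda a,N_\mu b\rangle+\langle N_\mu a,M_\lambda b\rangle=\sum_c(\lambda\times\mu+\mu\times c)\cdot(a_c\times b_c)=0.
\end{equation}
Choose $\lambda$ so that $M_\lambda$ has maximal rank and $\lambda$ lies on no plane through three points of $\F_2^3$. Both conditions are open and dense. Let $L\subset\mathbb K^8$ be spanned by the vectors $\ell_i=(\lambda_i+c_i)_c$, $i=1,2,3$. By the choice of $\lambda$, a word of $L$ can take arbitrary values on any three positions.

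Put $U=\operatorname{im}M_\lambda$, $P=U\cap U^\perp$ and $r=\dim P$. Then $\dim U\le8-r$ and $r\le4$. Let $a\in\ker M_\lambda$. By~\eqref{eq:sym} we have $N_\mu a\in U^\perp$. Also $N_\mu a\in U$, since otherwise $M_{\lambda+t\mu}=M_\lambda+tN_\mu$ would have larger rank for almost all $t$. Thus the three coordinate vectors $a^1,a^2,a^3\in\mathbb K^8$ of $a$ lie in $P$, and $\sum_i\ell_i*a^i=0$. So $\ker M_\lambda$ embeds in the kernel of a surjection $P^3\to P*L$, and
$$\dim V\le(8-r)+3r-\dim(P*L).$$
It remains to prove that $\dim(P*L)\ge2r-1$.

Let $r\le3$. Since $P\subseteq P^\perp$, the support of $P$ has at least $2r$ positions. Choose an information set $I$ of $P$ and a set $J$ of $\min\{r,2\}$ further positions of the support. Multiplying words of $P$ by words of $L$ that vanish on $J$, we obtain on $I\cup J$ every unit vector supported in $I$. Similarly, the restriction of $P*L$ to $J$ is onto. Hence $\dim(P*L)\ge r+\min\{r,2\}\ge2r-1$.

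Let $r=4$, so that $P=P^\perp$. We first examine $Z=(L*L)^\perp$. Suppose that a quadratic form $\Phi$ vanishes at all eight points $\lambda+c$. As a polynomial in $c$, we then have $\Phi(\lambda+c)=\sum_i\alpha_i(c_i^2+c_i)$. Thus $\Phi(c)=\sum_i\alpha_ic_i^2$, so $\Phi(\lambda+c)$ has no linear terms, and $\Phi=0$. Hence $\dim(L*L)=6$ and $\dim Z=2$. Given five positions, some product of two words of $L$ vanishes at any chosen four of them and not at the fifth. So nonzero words of $Z$ have weight at least $6$.

If $w\in(P*L)^\perp$, then $w*L\subseteq P^\perp=P$. Therefore $w*w'\in Z$ for all $w,w'\in(P*L)^\perp$. In particular, nonzero words of $(P*L)^\perp$ have weight at least $6$. Suppose that two of them, $w$ and $w'$, are linearly independent. The vectors $w*w$, $w*w'$, $w'*w'$ in $Z$ satisfy a linear relation. Factoring this binary quadratic form over $\mathbb K$, we find two nonzero words in the span of $w,w'$ whose product is zero. This is impossible for words of length $8$ and weight at least $6$. So $\dim(P*L)\ge7$.
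\end{proof}

We also need a counting statement that survives when the forms are only required to lie in a small space. For a linear map $u$ and a form $\beta$, write $u^*\beta(a,b)=\beta(ua,ub)$.

\begin{lemma}\label{lem:count}
Let $\mathcal A$ be a linear space of alternating forms on a binary space $E$, whose common isotropic subspaces have dimension at most $\iota$. Let $\kappa,\varepsilon>0$, and let $s$ be large in terms of $\kappa$, $\varepsilon$ and $e=\dim E$. Then for every linear space $\Lambda$ of alternating forms on $\F_2^s$ with $\dim\Lambda\le\kappa s$, at most $2^{(\iota+\varepsilon)s}$ linear maps $u\colon\F_2^s\to E$ satisfy $u^*\mathcal A\subseteq\Lambda$.
\end{lemma}
\begin{proof}
Fix an integer $\Delta\ge2e\kappa/\varepsilon$ and put $\Gamma=2^{\Delta+2e+1}$. We show by induction on $s$ that, for every $\Lambda$ and every $r\ge0$, the number of such maps of rank at most $r$ is at most
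\begin{equation}\label{eq:count}
2^{\iota s+e\dim\Lambda/\Delta}(\Gamma s+1)^r.
\end{equation}
The lemma follows by taking $r=e$. The cases $s=0$ and $r=0$ are trivial. Fix a hyperplane $H\subset\F_2^s$ and a vector $v\notin H$, and put
$$D=\{\phi(v,\cdot)|_H:\ \phi\in\Lambda,\ \phi|_{H\times H}=0\}.$$
The restriction of $\Lambda$ to $H$ has dimension $\dim\Lambda-\dim D$. If $\dim D\ge\Delta$, we apply the induction hypothesis to $u|_H$ and allow all $2^e$ values of $u(v)$. This gives~\eqref{eq:count}.

Let $\dim D<\Delta$. Put $Y=\Gamma(s-1)+1$ and $S=2^{\iota(s-1)+e\dim\Lambda/\Delta}$. There are three kinds of maps $u$.
\begin{enumerate}[i)]
\item $u(v)\notin u(H)$. Then $u|_H$ has rank at most $r-1$, so there are at most $2^eSY^{r-1}$ such maps.
\item Some nonzero $\psi\in D$ vanishes on $\ker(u|_H)$. Then $u$ has rank at most $r-1$ on $\ker\psi$, which has codimension $2$ in $\F_2^s$. So there are at most $2^{\Delta+2e}SY^{r-1}$ such maps.
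\item Neither i) nor ii) holds. Let $u,u'$ be two such maps that agree on $H$. Put $I=u(H)$ and $\delta=u(v)+u'(v)\in I$. For $\beta\in\mathcal A$, the form $u^*\beta+u'^*\beta\in\Lambda$ vanishes on $H\times H$, so $\beta(\delta,u(\cdot))|_H\in D$. This functional vanishes on $\ker(u|_H)$, so it is zero. Hence $\delta$ lies in $\{w\in I:\beta(w,I)=0\text{ for all }\beta\in\mathcal A\}$, which is a common isotropic subspace. So there are at most $2^\iota SY^r$ such maps.
\end{enumerate}
The total is at most $2^\iota S(Y^r+\Gamma Y^{r-1})\le2^\iota S(Y+\Gamma)^r$, which is~\eqref{eq:count}.
\end{proof}

\subsection{Cubic bent functions of logarithmic index}
From now on we use two copies of the family above, with independent parameters. Thus $E=E_0\oplus E_0$, $W=W_0\oplus W_0$ and $\omega\in\F_2^{12}$, and $Q_\omega$ and $\beta_\omega$ denote the corresponding direct sums. We have $\dim E=48$ and $\dim W=28$, and $W$ is complementary to every radical. Common isotropic subspaces of $\mathcal A=\{\beta_\omega\}$ have dimension at most $18$.

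For $i=1,\dots,K$ take variables $x_i=(w_i,z_i)\in W\times\F_2$ and $y_i\in\F_2$. Given linear maps $A_i$ into $E$, linear maps $\Omega_i$ into $\F_2^{12}$, and $h\in\B_K$ of degree at most $3$, put
$$u_i=w_i+A_i(x_{i+1},\dots,x_K),\qquad \omega^{(i)}=\Omega_i(y_1,\dots,y_{i-1}),$$
\begin{equation}\label{eq:cubic}
f(x,y)=\sum_{i=1}^K\bigl(Q_{\omega^{(i)}}(u_i)+y_iz_i\bigr)+h(y).
\end{equation}
This is a function of degree at most $3$ in $30K$ variables. Each step contributes $29$ variables $x_i$, whereas confining $u_i$ to an isotropic subspace takes at least $48-18=30$ linear conditions. This surplus keeps the $\M$-subspaces small.

\begin{prop}
The function~\eqref{eq:cubic} is bent.
\end{prop}
\begin{proof}
Let $\ell$ be a linear function on $W$, and write $a\in E$ as $a'+a''$, with $a'\in W$ and $a''$ in the radical belonging to $\omega$. The form $Q_\omega$ is bent on $W$ and linear on the radical. Hence
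\begin{equation}\label{eq:step}
\sum_{w\in W}(-1)^{Q_\omega(w+a)+\ell(w)}=\pm2^{14}(-1)^{\ell(a')+Q_\omega(a'')},
\end{equation}
where the sign does not depend on $a$ and the last exponent is linear in $a$.

To compute a Walsh coefficient of $f$, fix $y$ and sum over $x_1,x_2,\dots,x_K$ in this order. We claim that, when $x_i$ is reached, the exponent consists of a constant, the terms of~\eqref{eq:cubic} with indices at least $i$, and a linear function $\ell_i(x_i,\dots,x_K)$ that depends on $y$ only through $y_1,\dots,y_{i-1}$. This is clear for $i=1$. The variable $x_i$ occurs only in the $i$-th term and in $\ell_i$. The sum over $z_i$ is $2$ if $y_i$ equals the coefficient of $z_i$ in $\ell_i$, and $0$ otherwise. By~\eqref{eq:step}, the sum over $w_i$ gives a factor $\pm2^{14}$ and adds a linear function of $x_{i+1},\dots,x_K$ that depends only on $\omega^{(i)}$ and $\ell_i$. This proves the claim. Thus exactly one $y$ contributes, and it contributes $\pm2^{15K}$.
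\end{proof}

\begin{theo}\label{th:log}
There is an absolute constant $C_1$ such that, for all sufficiently large $K$, some function~\eqref{eq:cubic} has $\ind(f)\le C_1\log_2K$.
\end{theo}
\begin{proof}
Choose all $A_i$, all $\Omega_i$ and $h$ independently and uniformly at random. Let $X=\{y=0\}$, and let $X_t\subseteq X$ be the subspace on which $x_i=0$ for all $i>t$. It has dimension $29t$.

\textbf{Step 1: the projection to the $y$-coordinates.} Fix $64$ vectors $a_1,\dots,a_{64}$ with linearly independent $y$-parts, and extend these to a basis of $\F_2^K$ by $b_1,\dots,b_{K-64}$. The third-order derivative of $h$ is a uniformly random alternating trilinear form. So the values $D_{a_i}D_{a_j}D_{(0,b_l)}f$ with $i<j$ are independent and uniform. They all vanish with probability $2^{-2016(K-64)}$, and there are at most $2^{1920K}$ choices for the $a_i$. For large $K$, with probability greater than $1/2$, every $\M$-subspace $V$ therefore satisfies $\dim V\le\dim(V\cap X)+63$.

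\textbf{Step 2: $\M$-subspaces inside $X$.} Fix $s$ as in Lemma~\ref{lem:count}, for $\iota=18$, $\kappa=6000$ and $\varepsilon=1/4$. Let $2000\le t\le K$ and $\tau=\lceil t/200\rceil$. Call $t$ \emph{bad} if $X_t$ contains an $s$-dimensional $\M$-subspace that meets $X_{t-\tau}$ trivially.

Fix an injective linear map $a\colon\F_2^s\to X_t$ whose image meets $X_{t-\tau}$ trivially. There are at most $2^{29st}$ such maps. Let $J=\{i:\tau<i\le t-\tau\}$, so that $|J|\ge0.989\,t$. For $i\in J$, the projection of $a$ to $(x_{i+1},\dots,x_K)$ is injective. Hence the maps $u_i\circ a$, $i\in J$, are independent and uniform among the $2^{48s}$ linear maps $\F_2^s\to E$. Put
$$\Lambda=\sum_{i\in J}(u_i\circ a)^*\mathcal A.$$
There are at most $2^{\kappa s^3}$ spaces of alternating forms on $\F_2^s$ of dimension at most $\kappa s$. By Lemma~\ref{lem:count},
$$\Pr[\dim\Lambda\le\kappa s]\le2^{\kappa s^3}\,2^{-29.75\,s|J|}\le2^{\kappa s^3-29.4\,st}.$$

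Suppose that the image of $a$ is an $\M$-subspace. Taking the coefficient of $y_l$ in the second-order derivatives, we obtain
\begin{equation}\label{eq:coef}
\sum_{i>l}(u_i\circ a)^*\beta_{\Omega_i(e_l)}=0\qquad(l=1,\dots,\tau),
\end{equation}
where $e_l$ is the $l$-th unit vector. Condition on all $A_i$, and on the $\Omega_i$ with $i\notin J$. The contributions of $J$ to the $\tau$ sums in~\eqref{eq:coef} are then independent and uniform in $\Lambda$. If $\dim\Lambda>\kappa s$, then~\eqref{eq:coef} holds with probability at most $2^{-\tau\kappa s}\le2^{-30st}$. Summing over $a$, we get
$$\Pr[t\text{ is bad}]\le2^{-st}+2^{\kappa s^3-0.4\,st}.$$
So there is an absolute constant $t_0\ge2000$ such that, with probability greater than $1/2$, no $t\ge t_0$ is bad.

\textbf{Step 3: conclusion.} Choose $f$ with the properties from both steps, and let $V$ be an $\M$-subspace of $f$. For $t\ge t_0$ we have $\dim(V\cap X_t)<\dim(V\cap X_{t-\tau})+s$, and $t-\tau\le0.995\,t$. Starting from $t=K$, we reach a value below $t_0$ after $O(\log K)$ steps. Hence $\dim V\le63+29t_0+O(s\log K)$.
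\end{proof}

\begin{rem}\label{rem:sharp}
The order $\log K$ is exact for the family~\eqref{eq:cubic}. For $a\in X_t$, the condition $D_aD_bf=0$ amounts to at most $t$ linear equations on $b\in X$. So one can successively choose linearly independent vectors $a_j\in X_{2^j}$, $0\le j\le\log_2K$, that span an $\M$-subspace.
\end{rem}

\begin{theo}\label{th:cubicall}
There is an absolute constant $C$ such that, for every even $n\ge8$ and every integer $k$ with $C\log_2n\le k\le n/2$, there is a cubic bent function on $\F_2^n$ of linearity index exactly $k$.
\end{theo}
\begin{proof}
Call $N/2-\ind(f)$ the \emph{defect} of a bent function $f\in\B_N$. By Lemma~\ref{lem:sum}, the defect is additive under direct sums.

We first give a cubic bent function of defect $1$. Let $\gamma$ be a primitive element of $\F_{64}$, let $\eta\in\F_8\setminus\F_2$, and put
$$g(x,y,z)=\Tr\bigl(\gamma(1+y_1\eta+y_2\eta^2)x^3\bigr)+y\cdot z,\qquad x\in\F_{64},\quad y,z\in\F_2^2.$$
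All elements of $\gamma\F_8^*$ are non-cubes, so the four quadratic forms in $x$ are bent. Their common $\M$-subspaces are the subspaces on which $\gamma ab(a+b)\in\F_8$ for all $a,b$. For fixed $a\ne0$ these are three linear conditions on $b$, so dimension $2$ occurs. Suppose that a subspace $V$ of dimension $3$ occurs. The product of $ab(a+b)$ over the seven planes $\langle a,b\rangle\subset V$ is the cube of the product of the nonzero elements of $V$. It also lies in $\gamma^{-7}\F_8^*$, which contains no cube. This is a contradiction. By Lemma~\ref{lem:family}, the function $g\in\B_{10}$ is bent of index $4$.

Now put $D=n/2-k$ and $K=\lfloor D/15\rfloor$. If $K$ is large enough, let $f_1$ be the function from Theorem~\ref{th:log}, and let $D_1$ be its defect. Otherwise omit $f_1$ and put $D_1=0$. In both cases $f_1$ uses at most $2D$ variables, and $0\le D-D_1\le C_2\log_2n$ for an absolute constant $C_2$. The direct sum of $f_1$ and $D-D_1$ copies of $g$ has defect $D$. It leaves at least $2k-10C_2\log_2n$ of the $n$ variables unused, and this number is at least $6$ if $C$ is large. Adding a cubic function from $\cM$ in the unused variables gives a cubic bent function on $\F_2^n$ of defect $D$.
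\end{proof}

\section{Conclusion and open problems}\label{sec:concl}
For every even $n\ge8$, concatenations of four Maiorana-McFarland functions attain every linearity index, and every index occurs in every degree from $4$ to $n/2$. In degree three, index $1$ is impossible and all indices from $C\log_2n$ to $n/2$ occur. The following questions remain open.
\begin{itemize}
\item[1)] Are there infinitely many $n$ with a cubic bent function of bounded index, or even of index $2$? By Remark~\ref{rem:sharp}, the family~\eqref{eq:cubic} cannot provide them. An explicit version of Theorem~\ref{th:log} would also be of interest.
\item[2)] Theorem~\ref{th:degree} controls the degree of a concatenation for $k\ge3$. Which degrees are possible for concatenations of index $1$ or $2$? In particular, for large $n$, can a quartic concatenation of four bent functions in $\cM^\#$ have index $1$?
\item[3)] The 8-variable examples in~\cite{PPKZ} were shown by computer to lie outside the completed partial spread class as well. We have not examined this class. Do the functions of Theorem~\ref{th:concat} lie outside it?
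\end{itemize}

\begin{thebibliography}{99}
\bibitem{Alkan} S.~Alkan, N.~Anbar, A.~Avrantini, E.~Etxabarri-Alberdi, T.~Kalayc{\i} and B.~Toesca, On generalizations of Maiorana--McFarland and $\mathcal{PS}_{ap}$ functions, arXiv:2603.28485, 2026.
\bibitem{BFIK} J.~Bamberg, Y.~Filmus, F.~Ihringer and S.~Kurz, Affine vector space partitions, \emph{Des. Codes Cryptogr.}, published online 2023.
\bibitem{Decom} A.~Canteaut and P.~Charpin, Decomposing bent functions, \emph{IEEE Trans. Inf. Theory} 49 (2003), 2004--2019.
\bibitem{Carlet93} C.~Carlet, Two new classes of bent functions, in \emph{EUROCRYPT '93}, LNCS 765, Springer, 1994, 77--101.
\bibitem{Carlet} C.~Carlet, \emph{Boolean Functions for Cryptography and Coding Theory}, Cambridge University Press, 2021.
\bibitem{Dillon} J.~F.~Dillon, \emph{Elementary Hadamard difference sets}, Ph.D. thesis, University of Maryland, 1974.
\bibitem{DS} J.~Draisma and R.~Shaw, Singular lines of trilinear forms, arXiv:0909.5676, 2009.
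\bibitem{HPW} S.~Hod\v{z}i\'c, E.~Pasalic and Y.~Wei, A general framework for secondary constructions of bent and plateaued functions, \emph{Des. Codes Cryptogr.} 88 (2020), 2007--2035.
\bibitem{Concat} S.~Kudin, E.~Pasalic, A.~Polujan and F.~Zhang, When does a bent concatenation not belong to the completed Maiorana-McFarland class?, arXiv:2404.16220, 2024.
\bibitem{Lopt} S.~Kudin, E.~Pasalic, A.~Polujan and F.~Zhang, Permutations satisfying $(P_1)$ and $(P_2)$ properties and $\ell$-optimal bent functions, arXiv:2508.14277, 2025.
\bibitem{Almost} S.~Kudin, E.~Pasalic, A.~Polujan, F.~Zhang and H.~Zhao, Almost Maiorana-McFarland bent functions, arXiv:2508.14265, 2025.
\bibitem{MM73} R.~L.~McFarland, A family of difference sets in non-cyclic groups, \emph{J. Combin. Theory Ser. A} 15 (1973), 1--10.
\bibitem{PPKZ} E.~Pasalic, A.~Polujan, S.~Kudin and F.~Zhang, Design and analysis of bent functions using $\M$-subspaces, \emph{IEEE Trans. Inf. Theory} 70 (2024), 4464--4477; arXiv:2304.13432.
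\bibitem{Survey} E.~Pasalic, A.~Polujan, F.~Zhang and S.~Kudin, Bent functions and the completed Maiorana-McFarland class, arXiv:2608.21461, 2026.
\bibitem{PP} A.~Polujan and A.~Pott, Cubic bent functions outside the completed Maiorana-McFarland class, \emph{Des. Codes Cryptogr.} 88 (2020), 1701--1722.
\bibitem{Rot} O.~S.~Rothaus, On ``bent'' functions, \emph{J. Combin. Theory Ser. A} 20 (1976), 300--305.
\end{thebibliography}

\end{document}
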